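\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Sch}{{\mathbf S}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
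\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Equations of Hyperelliptic Kummer Varieties]
{Spinors, Conformal Blocks and the Equations of Hyperelliptic Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous ideal of the Kummer variety of every
hyperelliptic curve in characteristic zero. It is generated by explicit
quadrics, cubics and quartics, which can be written down from an equation
of the curve or from a period matrix, and we count its minimal generators.
The result holds for a whole chain of varieties attached to the curve,
whose coordinate rings turn out to be dual to spaces of conformal blocks.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To pass from the periods of a hyperelliptic Jacobian to algebraic equations,
one has two tasks. The first is to find the curve. This can be done in every
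genus, either with Thomae's formula or with the Jacobian Nullwerte and
symmetric models of Gu\`ardia \cite{Guardia}. The second is to find equations
for the abelian variety. In practice one works with the Kummer variety
$\KK=J(C)/\{\pm1\}$, embedded in $\P^{2^g-1}$ by the theta functions of order
two, since heights and torsion points are computed on this model. In genus two
$\KK$ is Kummer's quartic surface \cite{CF}. In genus three it is given by a
quadric and 34 quartics, found with computer algebra by M\"uller \cite{Muller}
and Stoll \cite{Stoll}. Two approaches have been followed in arbitrary genus.

The first uses the general theory of theta functions. It shows that equations
of degree at most four define any Kummer variety as a scheme \cite{Khaled}, and
that the variety is projectively normal when no even Thetanullwert vanishes
\cite{Sasaki}. The latter hypothesis fails for every hyperelliptic curve of
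genus $g\ge3$.

The second uses the vanishing Thetanullwerte themselves. They provide quadrics
through $\KK$, and van Geemen \cite{vG}, building on Desale and Ramanan
\cite{DR}, showed that these quadrics define a variety of pure spinors. Laga and
Thorne \cite{LT} made the construction explicit over the ground field for curves
with a rational Weierstrass point, and obtained quadrics and determinantal
quartics which define $\KK$ as a scheme. Partouche \cite{Partouche} then applied
Bott's theorem to the corresponding determinantal complex, and proved that
quartics cut a complete linear system on $\KK$. These results do not give the
homogeneous ideal. In particular they say nothing about cubic equations, which
do not appear before genus four.

We give here the ideal for every hyperelliptic curve in characteristic zero.
There are three linear operators $Q$, $D$, $E$, written directly in terms of the
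polynomial defining the curve, such that the ideal of $\KK$ is generated by the
coordinates of
$$
Q\,\psi^{\otimes2},\qquad D^5\,\psi^{\otimes3},\qquad E^3\,\psi^{\otimes4},
$$
where $\psi$ is the vector of homogeneous coordinates. Forms of any degree
$k\ge3$ cut a complete linear system on $\KK$, so projective normality fails in
degree two only. We also find the number of minimal generators in each degree.
It depends only on the genus. For $g=2,3,4,5,\dots$ one needs
$0,0,16,320,\dots$ cubics and $1,34,460,4677,\dots$ quartics; the general
formulas involve Catalan and Fibonacci numbers (theorem \ref{kummer}). Genus
four has been explored by computer by L.~F\"urst, and we claim no priority for
the sixteen cubics which occur there.

The Kummer variety is the second member of a chain
$\XX_1\subset\XX_2\subset\dots\subset\XX_g$, and we solve the same problem for
all its members (theorem \ref{main}). The first one is the set of two-torsion
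points. The fourth is the moduli space of rank two bundles with trivial
determinant, modulo the hyperelliptic involution. The reason for the uniform
answer is a duality: the sections of $\OO(k)$ on $\XX_r$ are dual to conformal
blocks of $\so_k$ at level $r$, with spin representations placed at the branch
points (theorem \ref{duality}).

Several of our ingredients come from earlier work. The map from the Jacobian to
the spinor variety is that of \cite{vG} and \cite{LT}, adapted to models of even
degree. The use of Bott's theorem on a determinantal complex follows
\cite{Partouche} and \cite{GSW}. The commuting actions on tensor powers of a spin
module are classical, and underlie the rank-level duality of affine Lie algebras
\cite{Hasegawa}. A different link between spinor varieties and conformal blocks
appears in \cite{SV}. We add an estimate which controls the complex for all ranks
and all twists $k\ge2$ (lemma \ref{defect}), the cubic equations, and the
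description of the ideal by conformal blocks. We do not treat positive
characteristic.

Section \ref{prelim} fixes the notation, and section \ref{rank} introduces the
varieties $\XX_r$. The equations and the main theorem are stated in section
\ref{equations}. In section \ref{tools} we recall the results on determinantal
complexes which are applied in section \ref{cohomology}. The proof is completed
in section \ref{blocks}. Section \ref{periods} explains how to write the
equations from a period matrix, and the last section gives closed formulas for
Kummer varieties, with their values in small genus.

\section{Preliminaries on hyperelliptic curves and spinors}
\label{prelim}

\subsection{The quadratic space of a curve}

Let $K$ be a subfield of $\C$, let $g\ge2$, and put $n=g+1$. Every hyperelliptic
curve of genus $g$ which is a double cover of $\P^1_K$ has a model
$$
C:\ Y^2=c\,f(X),\qquad
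f(X)=X^{2n}+c_1X^{2n-1}+\dots+c_{2n}=\prod_{i=1}^{2n}(X-\alpha_i),
$$
with $c\in K^*$ and distinct $\alpha_i\in\C$. We write $W_i=(\alpha_i,0)$ for the
Weierstrass points, $\iota$ for the hyperelliptic involution, $H$ for the divisor
of poles of $X$, and $\Theta$ for a symmetric theta divisor on the Jacobian
$J(C)$. The varieties below are defined over $K$. The statements about their
ideals are insensitive to field extension, so we shall prove them over $\C$; they
then hold over any field of characteristic zero.

On $V=K[X]/(f)$, let $(u,v)$ be the coefficient of $X^{2n-1}$ in the remainder of
$uv$ modulo $f$. By Lagrange interpolation,
$$
(u,v)=\sum_i\frac{u(\alpha_i)v(\alpha_i)}{f'(\alpha_i)}.
$$
Multiplication by $X$ is a self-adjoint operator $T$, and over $\C$ there is an
orthonormal basis $e_1,\dots,e_{2n}$ with $Te_i=\alpha_ie_i$. Over $K$ we have the
basis
$$
p_i=X^i,\qquad
q_i=X^{2g+1-i}+c_1X^{2g-i}+\dots+c_{2g-2i}X^{i+1}+\tfrac12c_{2g+1-2i}X^i,
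$$
where $0\le i\le g$. The polynomials $X^j+c_1X^{j-1}+\dots+c_j$ are dual to the
monomials $X^{2n-1-j}$, and it follows that
$$
(p_i,p_j)=(q_i,q_j)=0,\qquad (p_i,q_j)=\delta_{ij}.
$$

\subsection{Pure spinors}

We refer to \cite{Chevalley} for the following facts. The Clifford algebra of
$V$, with relations $uv+vu=2(u,v)$, acts on
$$
S=\bigwedge\langle q_0,\dots,q_g\rangle=S^+\oplus S^-.
$$
Here $q_i$ acts by exterior multiplication and $p_i$ by $2\,\partial/\partial q_i$.
The even and odd parts $S^\pm$ have dimension $2^g$, and are irreducible under the
even Clifford algebra. We denote by $\eps$ the operator equal to $\pm1$ on $S^\pm$.

Every isotropic subspace $\Lambda\subset V$ of dimension $n$ is the annihilator of
a spinor $\psi$, unique up to a scalar and lying in $S^+$ or in $S^-$. Such
spinors are called {\em pure}. The even ones form the {\em spinor variety}
$$
\Sigma\subset\P(S^+)=\P^{2^g-1},
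$$
which is the orbit of $\Lambda_0=\langle p_0,\dots,p_g\rangle$ under $\SO(V)$ and
has dimension $\binom n2$. The spaces $\Lambda$ form a vector bundle $\UU$ on
$\Sigma$, with $\det\UU=\OO(-2)$. The variety $\Sigma$ is projectively normal, its
ideal is generated by quadrics \cite{Lichtenstein}, and
$$
h^0(\Sigma,\OO(2))=\frac12\binom{2n}{n}=\binom{2g+1}{g}.
$$

\section{The rank varieties of a hyperelliptic curve}
\label{rank}

\subsection{Definition and local structure}

\begin{definition}
For $1\le r\le g$, the {\em rank variety} $\XX_r\subset\Sigma$ is the subscheme
defined by the minors of order $r+1$ of the symmetric form
$\beta(u,v)=(Tu,v)$ on $\UU$.
\end{definition}

The form $\beta$ has rank one on $\Lambda_0$, so these schemes are not empty. To
study them we use the smooth surjection $\SO(V)\to\Sigma$, $h\mapsto h\Lambda_0$.
It trivializes $\UU$, and the pull-back of $\beta$ is the map
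$$
\phi:\SO(V)\longrightarrow\Sym^2\Lambda_0^*,\qquad \phi(h)(u,v)=(Thu,hv).
$$

\begin{proposition}\label{smooth}
The morphism $\phi$ is smooth. Hence $\XX_r$ is reduced and normal, of pure
dimension $(r-1)n-\binom r2$.
\end{proposition}

\begin{proof}
Let $\Lambda=h\Lambda_0$. The differential of $\phi$ at $h$ sends a skew-adjoint
operator $R$ to the form $([T,R]u,v)$ on $\Lambda$. Suppose that
$\sigma\in\Sym^2\Lambda$ annihilates all these forms, and regard $\sigma$ as a
self-adjoint operator on $V$. Then
$$
\tr(R\,[\sigma,T])=\tr([T,R]\,\sigma)=0
$$
for every skew-adjoint $R$. Since $[\sigma,T]$ is skew-adjoint, it vanishes. The
eigenvalues of $T$ are distinct, so $\sigma$ is diagonalizable. But $\sigma^2=0$,
because $\Lambda$ is isotropic. Thus $\sigma=0$ and $\phi$ is smooth.

In the space of symmetric matrices of size $n$, the minors of order $r+1$ define a
normal variety of codimension $\binom{n-r+1}2$ \cite[\S6.3]{Weyman}. This gives the
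second assertion.
\end{proof}

\subsection{The Kummer variety}

The system $|2\Theta|$ embeds the Kummer variety $\KK=J(C)/\{\pm1\}$ in
$\P^{2^g-1}$. The sections of $\OO_\KK(k)$ are the even theta functions of order
$2k$, so that
\begin{equation}\label{even}
h^0(\KK,\OO(k))=2^{g-1}(k^g+1),\qquad k\ge1
\end{equation}
(cf. \cite[ch.~4]{BL}). We now place $\KK$ inside $\Sigma$, following \cite{vG} and
\cite{LT}.

\begin{proposition}\label{map}
There is a morphism $\kappa:J(C)\to\XX_2$, defined over $K$ and with
$\kappa(0)=\Lambda_0$, whose composition with the inclusion in $\P(S^+)$ is given by
the complete linear system $|2\Theta|$. Translation by $W_i-W_j$ is induced by the
operator $e_ie_j$ on $S^+$.
\end{proposition}

\begin{proof}
For a line bundle $L$ of degree zero put $M=L\otimes\iota^*L^{-1}$. The fibre of $M$
at each $W_i$ is canonically trivial, compatibly with the canonical isomorphism
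$M\otimes\iota^*M\simeq\OO_C$. The bundle $M(gH)$ has degree $2g$, so it has $n$
independent sections, and evaluation at the $2g+2$ points $W_i$ is an injection
$$
H^0(C,M(gH))\longrightarrow \C[X]/(f).
$$
Let $\Lambda_L$ be its image.

For two sections $s,t$, the $\iota$-invariant part of $s\cdot\iota^*t$ is a
polynomial $P(X)$ of degree at most $2g=2n-2$, with $P(\alpha_i)=s(W_i)t(W_i)$.
Hence $(s,t)=0$, while $(Ts,t)$ is the coefficient of $X^{2g}$ in $P$. This
coefficient vanishes whenever $s$ lies in $H^0(C,M((g-1)H))$, a subspace of
codimension at most two. So $\Lambda_L$ is isotropic, and $\beta$ has rank at most
two on it. For trivial $L$ we get $\Lambda_0$. The construction works in families
and commutes with Galois conjugation, so it defines $\kappa$ over $K$.

Let $\mathcal P$ be the Poincar\'e bundle on $C\times J(C)$, normalized at $W_1$.
Since $\iota^*L\simeq L^{-1}$, the universal bundle $M$ is the pull-back of
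$\mathcal P$ under multiplication by $2$ on $J(C)$. The direct image of
$\mathcal P(gH)$ on $J(C)$ has first Chern class $-[\Theta]$
\cite[ch.~VII, \S4]{ACGH}. Therefore $c_1(\kappa^*\UU)=-4[\Theta]$, and
$\kappa^*\OO(1)$ is the translate of $\OO(2\Theta)$ by some point $a$. In particular
it has $2^g$ independent sections.

For $L=\OO(W_i-W_j)$ the bundle $M$ is trivial. Its trivialization differs from the
canonical ones by a sign exactly at $W_i$ and $W_j$, where $L$ has an odd local
generator. Thus translation by $W_i-W_j$ acts on the spaces $\Lambda_L$ by changing
the signs of $e_i$ and $e_j$, that is, by $e_ie_j$ on spinors. These elements
generate the even Clifford algebra, so the image of $\kappa$ spans $\P(S^+)$. It
follows that $\kappa$ is given by the complete linear system of $\kappa^*\OO(1)$, and
its fibres are the sets $\{x,-x-2a\}$. Finally, $s\mapsto\iota^*s$ shows that
$\kappa(-x)=\kappa(x)$. Hence $2a=0$ and $\kappa^*\OO(1)\simeq\OO(2\Theta)$.
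\end{proof}

\begin{remarks}$\,$
\begin{itemize}
\item[a)] We shall check in corollary \ref{low} that $\XX_2=\KK$, and that $\XX_1$ is
the image of $J(C)[2]$.
\item[b)] The variety $\XX_4$, of dimension $3g-3$, is the quotient by $\iota$ of the
moduli space of semistable rank two bundles on $C$ with trivial determinant \cite{DR}.
Its embedding in $\P^{2^g-1}$ is the one given by the theta map \cite{vG}. Our proofs
do not use this description.
\end{itemize}
\end{remarks}

\section{Spinor equations}
\label{equations}

\subsection{The equations}

For $v\in V$ and $1\le a\le k$, consider the operator
$$
\gamma^a(v)=\eps\otimes\dots\otimes\eps\otimes v\otimes1\otimes\dots\otimes1
$$
on $S^{\otimes k}$, with $v$ in the $a$-th place. We have
$$
\gamma^a(u)\gamma^b(v)+\gamma^b(v)\gamma^a(u)=2\,\delta_{ab}\,(u,v).
$$
When $k$ is large enough for the formulas to make sense, put
$$
\xi=\gamma^1+\sqrt{-1}\,\gamma^2,\qquad
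\eta=\gamma^3+\sqrt{-1}\,\gamma^4,\qquad
\bar\eta=\gamma^3-\sqrt{-1}\,\gamma^4.
$$

\begin{definition}
Let $(w_i)$ be a basis of $V$, and $(w_i^*)$ the dual basis. Define
$$
\begin{array}{ll}
Q^{ab}=\sum_i\gamma^a(w_i^*)\gamma^b(w_i)\quad(a\ne b),\qquad &
D=\sum_i\xi(w_i^*)\gamma^3(Tw_i),\\[2mm]
E=\sum_i\xi(w_i^*)\eta(Tw_i), &
\bar E=\sum_i\xi(w_i^*)\bar\eta(Tw_i),
\end{array}
$$
and $Q=Q^{12}$. The {\em spinor equations of rank $r$} of $C$ are the coordinates of
\begin{equation}\label{eqs}
Q\,\psi^{\otimes2},\qquad D^{2r+1}\,\psi^{\otimes3},\qquad E^{r+1}\,\psi^{\otimes4},
\end{equation}
regarded as forms of degrees $2$, $3$ and $4$ in $\psi\in S^+$.
\end{definition}

\begin{remarks}\label{formal}$\,$
\begin{itemize}
\item[a)] The operators do not depend on the basis. With the basis $p_i,q_i$ of $V$ and
the monomial basis of $S$, each equation is a power of $\sqrt{-1}$ times a form with
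coefficients in $\Z[\frac12,c_1,\dots,c_{2n}]$. Indeed, the number of factors $\gamma^2$
and $\gamma^4$ contributing to a given coordinate is fixed modulo $2$. So the equations
are defined over $K$.
\item[b)] Write $\gamma_i^a=\gamma^a(e_i)$, and similarly $\xi_i,\eta_i,\bar\eta_i$. Then
$$
Q^{ab}=\sum\gamma_i^a\gamma_i^b,\qquad
D=\sum\alpha_i\,\xi_i\gamma_i^3,\qquad
E=\sum\alpha_i\,\xi_i\eta_i.
$$
Since $\xi_i^2=0$, the operators $E$ and $\bar E$ commute. Moreover $E+\bar E=2D$.
\item[c)] Let $\eps_a$ denote $\eps$ acting on the $a$-th factor. Conjugation by $\eps_a$
changes the sign of $\gamma^a$ and fixes the other $\gamma^b$. In particular, conjugation
by $\eps_3$ takes $D$ to $-D$ and $E$ to $-\bar E$.
\end{itemize}
\end{remarks}

A {\em Dyck path} of length $2m$ is a sequence $0=h_0,h_1,\dots,h_{2m}=0$ of
non-negative integers with $|h_{j+1}-h_j|=1$. Its {\em height} is $\max h_j$. We denote
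by $d_\ell(m)$ the number of those of height exactly $\ell$, and by $b_\ell(m)$ the number
of those of height at most $\ell$. Our main result is the following:

\begin{theorem}\label{main}
Let $C$ be a hyperelliptic curve of genus $g\ge2$ as above, and let $1\le r\le g$.
\begin{itemize}
\item[a)] The homogeneous ideal of $\XX_r\subset\P^{2^g-1}$ is generated by the spinor
equations of rank $r$.
\item[b)] For every $k\ge3$, the forms of degree $k$ cut the complete linear system
$|\OO(k)|$ on $\XX_r$, and $H^j(\XX_r,\OO(k))=0$ for $j>0$.
\item[c)] A minimal system of generators of the ideal consists of $N_2$ quadrics, $N_3$
cubics and $N_4$ quartics, where
$$
N_2=2^{g-1}(2^g+1)-\binom{2g+1}{g},\qquad
N_3=2^g\sum_{\ell>2r}d_\ell(n),
$$
$$
N_4=\sum_{m=0}^n\binom{2n}{2m}
\sum_{\substack{p>r,\ q\ge0\\ p+q\le2r}}d_p(m)\,d_q(n-m).
$$
\end{itemize}
\end{theorem}

The proof occupies the rest of this section and the next three.

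\subsection{The quadrics}

Let $P_k\subset S^{\otimes k}$ be the common kernel of the $Q^{ab}$, and put
$P_k^\pm=P_k\cap(S^\pm)^{\otimes k}$. We identify forms of degree $k$ on $S^+$ with linear
forms on the symmetric tensors in $(S^+)^{\otimes k}$.

\begin{lemma}\label{quadrics}
The coordinates of $Q\psi^{\otimes2}$ generate the ideal of $\Sigma$. For $k\ge2$ we have
$P_k=P_k^+\oplus P_k^-$, and $P_k^+$ is the space of symmetric tensors annihilated by the
forms of degree $k$ in this ideal.
\end{lemma}

\begin{proof}
On $S\otimes S$ the $2n$ operators $\gamma_i^1\gamma_i^2$ commute and have square $-1$. The
$\gamma_i^1$ permute their $2^{2n}$ joint eigenspaces transitively, so each of these has
dimension one. Hence $\dim P_2=\binom{2n}n$.

Let $\psi$ be pure, let $u_j$ be a basis of its annihilator, and let $v_j$ be the dual basis
of an isotropic complement. Then
$$
Q=\sum_j\bigl(\gamma^1(u_j)\gamma^2(v_j)+\gamma^1(v_j)\gamma^2(u_j)\bigr)
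$$
kills $\psi\otimes\psi$. The squares of even pure spinors span a space of dimension
$\frac12\binom{2n}n$, and so do those of odd ones. These two spans are therefore $P_2^+$ and
$P_2^-$, and they add up to $P_2$. This proves the first assertion, and the second for $k=2$.

In general, $Q^{a,a+1}$ acts as $Q$ on the factors $a$ and $a+1$, and the other $Q^{ab}$ are
obtained from these by taking commutators. Thus
$$
P_k=\bigcap_a S^{\otimes(a-1)}\otimes P_2\otimes S^{\otimes(k-a-1)},
$$
and the result follows from the case $k=2$.
\end{proof}

\subsection{The cubics and the quartics}

\begin{lemma}\label{vanish}
The spinor equations of rank $r$ vanish on $\XX_r$.
\end{lemma}

\begin{proof}
Let $\psi,u_j,v_j$ be as in the previous proof, with $\psi$ even. All the operators $\xi(v)$,
$\eta(v')$ anticommute with each other, and $\xi(u_j)$, $\eta(u_j)$ kill $\psi^{\otimes4}$.
Therefore
\begin{equation}\label{minors}
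E^{r+1}\psi^{\otimes4}
=\Bigl(\sum_{j,l}\beta(u_j,u_l)\,\xi(v_j)\eta(v_l)\Bigr)^{r+1}\psi^{\otimes4}.
\end{equation}
If $\beta$ has rank at most $r$, we may take $u_{r+1},\dots,u_n$ in its kernel. Only
$\xi(v_1),\dots,\xi(v_r)$ then occur, and the right side is zero. By remarks \ref{formal},
$\bar E^{r+1}\psi^{\otimes4}=0$ too, and
$$
2^{2r+1}\,(D^{2r+1}\psi^{\otimes3})\otimes\psi=(E+\bar E)^{2r+1}\psi^{\otimes4}=0.
$$
The quadrics vanish by lemma \ref{quadrics}.
\end{proof}

\section{Preliminaries on determinantal complexes}
\label{tools}

\subsection{The resolution of symmetric minors}

We write $\Sch_\lambda$ for Schur functors, with $\Sch_{(d)}=\Sym^d$. Fix $r$. A subset
$A\subset\{0,\dots,n-r\}$ will be called {\em admissible} if it has an even number of
elements $a_1>\dots>a_{2u}$. We put $\|A\|=\sum a_j$, and we let $\lambda(A)$ be the
partition with Frobenius coordinates
$$
(a_1,\dots,a_{2u}\mid a_1+r-1,\dots,a_{2u}+r-1).
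$$
For instance, $\lambda(\{0,1\})=(2^{r+1})$.

\begin{theorem}[J\'ozefiak, Pragacz, Weyman, \cite{JPW}, {\cite[6.3.1]{Weyman}}]
Let $U$ be a complex vector space of dimension $n$. The coordinate ring of the variety of
symmetric forms of rank at most $r$ on $U$ has a $\operatorname{GL}(U)$-equivariant free
resolution over $\Sym(\Sym^2U)$, whose $i$-th term is generated by the sum of the
$\Sch_{\lambda(A)}U$ over the admissible sets with $\|A\|=i$. The first differential is given
by the minors of order $r+1$.
\end{theorem}

By equivariance, $(\UU,\beta)$ gives a complex of vector bundles on $\Sigma$. It is still a
resolution, since the morphism $\phi$ of proposition \ref{smooth} is flat. So the ideal sheaf
$\JJ$ of $\XX_r$ in $\Sigma$ has a finite resolution
\begin{equation}\label{resolution}
\cdots\longrightarrow\FF_2\longrightarrow\FF_1\longrightarrow\JJ\longrightarrow0,
\qquad \FF_i=\bigoplus_{\|A\|=i}\FF_A,
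\end{equation}
where $\FF_A=\Sch_{\lambda(A)}\UU$.

\subsection{Bott's theorem}

\begin{theorem}[Bott, \cite{Bott}, {\cite[\S4.3]{Weyman}}]\label{bott}
Let $\lambda$ be a partition with at most $n$ parts, let $k\in\Z$, and put
$$
y_j=\frac k2+j-1-\lambda_j,\qquad 1\le j\le n.
$$
If $y_i+y_j=0$ for some $i\ne j$, then $(\Sch_\lambda\UU)(k)$ has no cohomology on $\Sigma$.
Otherwise its cohomology is concentrated in the degree
$$
\#\{i<j\mid y_i+y_j<0\},
$$
where it is an irreducible representation of $\Spin(V)$, of dimension
$$
\prod_{i<j}\frac{|y_j^2-y_i^2|}{(j-1)^2-(i-1)^2}.
$$
\end{theorem}

\section{Cohomology of the rank varieties}
\label{cohomology}

\subsection{The defect}

Fix $k\ge2$ and put $s=k-2$. For $\lambda=\lambda(A)$, the negative numbers among the
$j-1-\lambda_j$ are the $-a-1$ with $a\in A$. The others are the elements of $\{0,\dots,n-1\}$
not of the form $a+r-1$. Hence the numbers $y_j$ in theorem \ref{bott} are
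\begin{equation}\label{list}
\frac s2-a\quad(a\in A),\qquad\qquad \frac s2+t\quad(1\le t\le n,\ t\notin A+r).
\end{equation}
Thus $\FF_A(k)$ has non-zero cohomology if and only if:
\begin{itemize}
\item[(i)] no two distinct elements of $A$ have sum $s$;
\item[(ii)] if $a\in A$ and $a>s$, then $a-s-r\in A$.
\end{itemize}
In this case we call $A$ {\em regular}. Its cohomology then lies in degree
$\sum_{a\in A}\nu_a$, where
$$
\nu_a=\#\{a'\in A\mid s-a<a'<a\}+\#\{t\notin A+r\mid 1\le t<a-s\}.
$$

\begin{definition}
The {\em defect} of a regular admissible set is
$$
\delta(A)=\sum_{a\in A}\delta_a,\qquad \delta_a=a-\nu_a.
$$
\end{definition}

By the hypercohomology spectral sequence of (\ref{resolution}), $H^j(\Sigma,\JJ(k))$ is filtered
by subquotients of the cohomology of the bundles $\FF_A(k)$ with $A\neq\emptyset$ and
$\delta(A)=1-j$.

\begin{lemma}\label{defect}
Let $A$ be regular, admissible and non-empty.
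\begin{itemize}
\item[a)] We have $\delta_a\ge\min(a,\lceil s/2\rceil)$ for every $a\in A$, with $\delta_a=a$ if
$a\le\lceil s/2\rceil$.
\item[b)] If $A$ has only one element in $[0,s]$, then $A$ is an arithmetic progression of
difference $s+r$, and $\delta_a=s$ for all its other elements.
\item[c)] If $k=2$ then $\delta(A)=0$. If $k\ge3$ then $\delta(A)\ge1$. If $k\ge4$ and
$\delta(A)=1$, then $A=\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $a\le s$. Then $\nu_a$ counts the elements of $A$ in the open interval
$(s-a,a)$. If $a\le\lceil s/2\rceil$ this interval contains no integer, so $\delta_a=a$.
Otherwise its integers form $a-\lceil s/2\rceil$ orbits under $x\mapsto s-x$. By (i), each orbit
contains at most one element of $A$, so $\delta_a\ge\lceil s/2\rceil$.

Suppose now that $a>s$. Then
$$
\nu_a=\#\{a'\in A\mid a'<a\}+(a-s-1)-\#\{a'\in A\mid a'<a-s-r\},
$$
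and hence
\begin{equation}\label{window}
\delta_a=s+1-\#\{a'\in A\mid a-s-r\le a'<a\}.
\end{equation}
The integers counted here are distinct modulo $s+r$. By (ii), each is congruent to an element of
$A\cap[0,s]$. By (i), that set has at most $\lfloor s/2\rfloor+1$ elements. Thus
$\delta_a\ge\lceil s/2\rceil$, which proves {\it a}).

In the situation of {\it b}), condition (ii) shows that $A$ is a progression. The set counted in
(\ref{window}) is then $\{a-s-r\}$, so $\delta_a=s$.

For $k=2$, part {\it b}) applies and gives $\delta(A)=0$. For $k\ge3$, each non-zero element of $A$
contributes at least $1$ to $\delta(A)$, and $A$ has at least two elements. Finally let $k\ge4$ and
$\delta(A)=1$, so that $A=\{0,a\}$ and $\delta_a=1$. By {\it b}) we cannot have $a>s$, and by (i) we
cannot have $a=s$. If $2\le a<s$, then $s\ge3$ and {\it a}) gives $\delta_a\ge2$. Hence $a=1$.
\end{proof}

\begin{proposition}\label{coh}$\,$
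\begin{itemize}
\item[a)] $H^0(\Sigma,\JJ(k))=0$ for $k\le2$.
\item[b)] $H^j(\Sigma,\JJ(k))=0$ for $k\ge3$ and $j\ge1$.
\item[c)] For $k\ge4$, the space $H^0(\Sigma,\JJ(k))$ is spanned by multiples of the coordinates of
$E^{r+1}\psi^{\otimes4}$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{defect} gives {\it b}), and it gives {\it a}) for $k=2$, hence for all $k\le2$. It also
shows that $H^0(\FF_1(k))\to H^0(\JJ(k))$ is surjective for $k\ge4$. For these $k$ the space
$H^0(\FF_1(k))$ is a non-zero irreducible representation, by theorem \ref{bott}. The multiplication
$$
H^0(\OO(k-4))\otimes H^0(\FF_1(4))\longrightarrow H^0(\FF_1(k))
$$
is equivariant and non-zero, so it is surjective. It remains to treat $k=4$.

Let $\psi$ be an even pure spinor with annihilator $\Lambda$, and identify $\Lambda^*$ with
$V/\Lambda$. As in the proof of lemma \ref{vanish}, the rule
$$
(v_0\wedge\dots\wedge v_r)\otimes(v'_0\wedge\dots\wedge v'_r)\longmapsto
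\xi(v_0)\eta(v'_0)\cdots\xi(v_r)\eta(v'_r)\,\psi^{\otimes4}
$$
is well defined on $\bigwedge^{r+1}\Lambda^*\otimes\bigwedge^{r+1}\Lambda^*$. It is injective,
because $\psi^{\otimes4}$ freely generates $S^{\otimes4}$ over the exterior algebra on the
$\gamma^a(v)$, with $v$ in an isotropic complement of $\Lambda$. By restriction to the summand
$\Sch_{(2^{r+1})}\Lambda^*$ we obtain a non-zero $\Spin(V)$-equivariant map of bundles
$$
\Phi:\FF_1^*(-4)\longrightarrow S^{\otimes4}\otimes\OO_\Sigma,
$$
which does not involve $T$. Its transpose $(S^{\otimes4})^*\to H^0(\FF_1(4))$ is surjective, since
the target is irreducible. The differential $\FF_1\to\JJ$ is the pairing with the tensor of minors
$\bigwedge^{r+1}\beta$, a section of $\FF_1^*$. By (\ref{minors}), $\Phi$ sends this tensor to a
non-zero constant times $E^{r+1}\psi^{\otimes4}$. So the image of $H^0(\FF_1(4))$ in $H^0(\JJ(4))$ is
spanned by the coordinates of $E^{r+1}\psi^{\otimes4}$.
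\end{proof}

Since $\Sigma$ is projectively normal and $\OO_\Sigma(k)$ has no higher cohomology for $k\ge0$, part
{\it b}) of this proposition proves part {\it b}) of theorem \ref{main}.

\subsection{Cubic forms}

\begin{proposition}\label{cubic}
$h^0(\XX_r,\OO(3))=2^g\,b_{2r}(n)$.
\end{proposition}

\begin{proof}
There is no higher cohomology, so we may compute the Euler characteristic from (\ref{resolution}).
Each regular set, the empty one included, contributes $(-1)^{\delta(A)}$ times the dimension given by
theorem \ref{bott}.

Here $s=1$, so by (i) and (ii) a non-empty regular set contains exactly one element $e\in\{0,1\}$. By
lemma \ref{defect},
$$
A=\{e+j(r+1)\mid 0\le j<2u\},\qquad \delta(A)=e+2u-1,
$$
for some $u\ge1$. Conversely, such a progression is admissible and regular whenever
$$
m:=\max A+r=2u(r+1)+e-1
$$
is at most $n$. For $a\in A\setminus\{e\}$ the numbers $a-1$ run through $(A+r)\setminus\{m\}$. So the
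absolute values of the numbers (\ref{list}) are
$$
t+\tfrac12,\qquad 0\le t\le n,\quad t\ne m.
$$
The same holds for the empty set, with $m=0$. The corresponding dimension is inversely proportional to
$$
\prod_{t\ne m}\left|(t+\tfrac12)^2-(m+\tfrac12)^2\right|=\frac{(n-m)!\,(n+m+1)!}{2m+1},
$$
and for $m=n$ it is the dimension $2^g$ of a half-spin representation. It is therefore $2^gw(m)$, where
$$
w(m)=\binom{2n}{n+m}-\binom{2n}{n+m+1}.
$$
Note that $w(m)=0$ for $m>n$, and $w(-m)=-w(m-1)$. Adding up,
$$
h^0(\XX_r,\OO(3))=2^g\sum_{u\in\Z}w\bigl(u(2r+2)\bigr).
$$
By the reflection principle, this sum counts the Dyck paths of length $2n$ and height at most $2r$.
\end{proof}

We shall use the classical values
\begin{equation}\label{values}
b_1(m)=1,\quad b_2(m)=2^{m-1},\quad b_3(m)=F_{2m-1},\quad b_4(m)=\frac{3^{m-1}+1}2
\end{equation}
for $m\ge1$, where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers.

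\begin{corollary}\label{low}
$\XX_2$ is the Kummer variety, and $\XX_1=\kappa(J(C)[2])$.
\end{corollary}

\begin{proof}
Since $\XX_2$ is normal of dimension $g$, proposition \ref{map} shows that $\KK$ is one of its connected
components. By (\ref{even}) and proposition \ref{cubic}, $\OO(3)$ has $2^{g-1}(3^g+1)$ independent sections
on both, so there is no other component. The finite scheme $\XX_1$ has length $2^gb_2(n)=4^g$. It contains
$\kappa(0)$ and is stable under the $e_ie_j$, so it consists of the $4^g$ points of $\kappa(J(C)[2])$.
\end{proof}

\section{Spinor equations and conformal blocks}
\label{blocks}

\subsection{Conformal blocks on the line}

Let $\mathfrak g$ be a simple Lie algebra with highest root vector $x$, and let $M_1,\dots,M_N$ be
irreducible representations of level at most $\ell$, where $\ell\ge1$. For distinct complex numbers
$\alpha_i$, the space of {\em conformal blocks} of level $\ell$ is
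$$
\VV_\ell(M_1,\dots,M_N)=\Bigl\{v\in(M_1\otimes\dots\otimes M_N)^{\mathfrak g}\ \Big|\
\Bigl(\sum\alpha_ix^{(i)}\Bigr)^{\ell+1}v=0\Bigr\},
$$
where $x^{(i)}$ is $x$ acting on $M_i$ (\cite{FSV}, \cite[proposition 4.1]{Beauville}). Its dimension does
not depend on the $\alpha_i$, and is given by the fusion rules \cite{TUY}.

We need this only for $\mathfrak g=\sll_2$ and $M_i=\C^2$. For $I\subset\{1,\dots,2n\}$, let $\Inv(I)$ be the
space of invariants in $(\C^2)^{\otimes I}$, and put $x_I=\sum_{i\in I}\alpha_ix^{(i)}$. If $\#I$ is odd then
$\Inv(I)=0$.

\begin{theorem}[\cite{TUY}, \cite{FSV}, \cite{Beauville}]\label{verlinde}
If $\#I=2m$, then for every $\ell\ge0$ the kernel of $x_I^{\ell+1}$ on $\Inv(I)$ has dimension $b_\ell(m)$.
\end{theorem}

The case $\ell=0$ is usually left out, but it is elementary. An invariant killed by $x_I$ is killed by
$\sum\alpha_iz^{(i)}$ for every $z\in\sll_2$. Taking commutators, it is killed by all the
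$\sum\alpha_i^jz^{(i)}$, and hence by each $z^{(i)}$. So it is zero unless $I$ is empty.

\subsection{Tensor powers of the spin module}

For fixed $i$, the products $\gamma_i^a\gamma_i^b$ with $a\ne b$ span a copy of $\so_k$ acting on
$S^{\otimes k}$. These $2n$ copies commute, and $P_k$ is the space of invariants of the diagonal one. Let
$\Delta$ be the spin representation of $\so_k$ for $k$ odd, and $\Delta^\pm$ the half-spin representations
for $k$ even.

\begin{lemma}\label{howe}
Under the $2n$ copies of $\so_k$, the space $S^{\otimes k}$ is a sum of $2^n$ copies of $\Delta^{\otimes2n}$
if $k$ is odd, and it is $(\Delta^+\oplus\Delta^-)^{\otimes2n}$ if $k$ is even.
\end{lemma}

\begin{proof}
For $k$ odd, the even Clifford algebra on $\gamma_i^1,\dots,\gamma_i^k$ is $\operatorname{End}\Delta$. So
$S^{\otimes k}$ is a module over the matrix algebra $\operatorname{End}(\Delta^{\otimes2n})$, and the
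multiplicity is $2^{kn}/2^{(k-1)n}$.

For $k$ even, $S^{\otimes k}$ has dimension $2^{kn}$, so it is the unique irreducible module of the Clifford
algebra on the $2kn$ generators $\gamma_i^a$. Grouping the generators according to $i$, this module is also the
graded tensor product of $2n$ copies of $\Delta^+\oplus\Delta^-$. There the even elements of the $i$-th group
act on the $i$-th factor alone.
\end{proof}

Consider the spaces
$$
\begin{array}{ll}
\BB_3=\{v\in P_3\mid D^{2r+1}v=0\}, & \\[1mm]
\BB'_4=\{v\in P_4\mid D^{2r+1}v=0\}, & \\[1mm]
\BB_k=\{v\in P_k\mid E^{r+1}v=\bar E^{r+1}v=0\}, & k\ge4.
\end{array}
$$
A superscript $+$ will denote their intersection with $P_k^+$. On $P_k^+$ the two conditions defining $\BB_k$
are equivalent, by remark \ref{formal}\,{\it c}).

\begin{lemma}\label{half}
If $\BB$ is any of these spaces, then $\BB\simeq\BB^+\oplus\BB^+$.
\end{lemma}

\begin{proof}
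By remark \ref{formal}\,{\it c}), $\BB$ is stable under $\eps_3$, whose eigenspaces on $P_k$ are $P_k^\pm$. The
invertible operator $\gamma_1^1\cdots\gamma_1^k$ commutes with every $\gamma_i^a\gamma_i^b$, so it preserves
$\BB$. It exchanges $P_k^+$ and $P_k^-$.
\end{proof}

\subsection{Proof of the main theorem}

Let $\mathfrak a$ be the homogeneous ideal of $\XX_r$, and $\mathfrak a'$ the ideal generated by (\ref{eqs}).
Part {\it b}) has already been proved.

\begin{proof}[Proof of theorem \ref{main}\,a)]
We have $\mathfrak a'\subset\mathfrak a$ by lemma \ref{vanish}. By lemma \ref{quadrics} and proposition
\ref{coh}, the two ideals agree in every degree other than $3$.

The annihilator of $\mathfrak a'_3$ is $\BB_3^+$. For $k=3$ we have $\so_3=\sll_2$ and $\Delta=\C^2$. The element
$\xi_i\gamma_i^3$ is non-zero and has square zero, so we may take it to be $x^{(i)}$. Then
$D=\sum\alpha_ix^{(i)}$. By lemma \ref{howe}, theorem \ref{verlinde} and lemma \ref{half},
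$$
\dim\BB_3^+=\tfrac12\cdot2^n\,b_{2r}(n)=2^gb_{2r}(n).
$$
By part {\it b}) and proposition \ref{cubic}, this is also the codimension of $\mathfrak a_3$. Hence
$\mathfrak a'_3=\mathfrak a_3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,c)]
The number $N_k$ is the codimension in $\mathfrak a_k$ of the span of the multiples of $\mathfrak a_{k-1}$. We have
$\mathfrak a_1=0$, and $\mathfrak a_2$ consists of the quadrics through $\Sigma$, which gives $N_2$.

In degree three, the multiples of $\mathfrak a_2$ have annihilator $P_3^+$, of dimension $2^g\sum_\ell d_\ell(n)$.
Subtracting $\dim\BB_3^+$ gives $N_3$.

In degree four, the multiples of $\mathfrak a_3$ have annihilator $(\BB'_4)^+$, and $\mathfrak a_4$ has annihilator
$\BB_4^+$. Therefore
$$
N_4=\tfrac12(\dim\BB'_4-\dim\BB_4).
$$
Now $\so_4=\sll_2\oplus\sll_2$, and $\xi_i\eta_i$, $\xi_i\bar\eta_i$ are root vectors of the two summands. The
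representations $\Delta^\pm$ are the standard representations of the two summands. So lemma \ref{howe} gives
$$
P_4=\bigoplus_{I\subset\{1,\dots,2n\}}\Inv(I)\otimes\Inv(I^c),
$$
where $I^c$ is the complement of $I$. On the $I$-th summand $E$ acts as $x_I\otimes1$, and $\bar E$ as
$1\otimes x_{I^c}$.

Choose a basis of each $\Inv(I)$ adapted to the filtration by the kernels of the $x_I^{\ell+1}$. Say that a basis
vector has height $\ell$ if $\ell$ is the least integer for which $x_I^{\ell+1}$ kills it. By theorem \ref{verlinde},
$d_\ell(m)$ of them have height $\ell$ when $\#I=2m$. We get a basis of $P_4$ whose vectors carry a pair of heights
$(p,q)$. The kernel of $E^a\bar E^b$ on $P_4$ is spanned by those with $p<a$ or $q<b$. In particular, $\BB_4$ is
spanned by those with $p,q\le r$.

For $v\in P_4$, the terms $E^a\bar E^bv$ of the expansion of $(E+\bar E)^{2r+1}v$ have distinct weights $2a$ for the
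first diagonal $\sll_2$. Hence $v\in\BB'_4$ if and only if all of them vanish. It follows that $\BB'_4$ is spanned by
the basis vectors with $p+q\le2r$. For such a vector at most one of $p,q$ exceeds $r$, and the two cases are exchanged
by $I\mapsto I^c$. So $N_4$ is the number of basis vectors with $p>r$ and $p+q\le2r$, as stated.
\end{proof}

\subsection{A duality}

The same dictionary describes the coordinate ring in all higher degrees. The degree of a form becomes the size of an
orthogonal Lie algebra, and the rank of $\beta$ becomes the level.

\begin{theorem}\label{duality}
For $k\ge3$, the space $H^0(\XX_r,\OO(k))$ is dual to $\BB_k^+$. For $k\ge5$, the space
$\BB_k\simeq\BB_k^+\oplus\BB_k^+$ is a sum of spaces of conformal blocks of $\so_k$ at the branch points of $C$:
$$
\BB_k\simeq
\begin{cases}
\VV_r(\Delta,\dots,\Delta)^{\oplus2^{g+1}}, & k\text{ odd},\\[1mm]
\bigoplus\VV_r(\Delta^\pm,\dots,\Delta^\pm), & k\text{ even},
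\end{cases}
$$
where the last sum runs over all choices of the $2g+2$ signs.
\end{theorem}

\begin{proof}
The first assertion follows from theorem \ref{main} and, for $k\ge4$, from proposition \ref{coh}\,{\it c}). Let
$k\ge5$. Then $\xi_i\eta_i$ is a highest root vector of the $i$-th copy of $\so_k$. By lemma \ref{howe}, the right
side is therefore the kernel of $E^{r+1}$ on $P_k$. Since $E$ commutes with $\eps_5$, this kernel is the sum of its
intersections with $P_k^\pm$. On these $\eps_3$ acts as a scalar, so they are also killed by $\bar E^{r+1}$. Hence the
kernel is $\BB_k$.
\end{proof}

\section{Spinor equations from a period matrix}
\label{periods}

Suppose now that we are given a normalized period matrix $Z\in\HH_g$ of $C$. The cross ratios of the branch points are
double ratios of Jacobian Nullwerte \cite[\S8]{Guardia}, so we may assume that we know the roots $\alpha_i$ of a model
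of even degree, together with the half periods
$$
W_i-W_{2n}=Zm_i'+m_i'',\qquad m_i',m_i''\in\{0,\tfrac12\}^g,\quad 1\le i\le2g+1.
$$
The spinor equations can then be written directly in the classical coordinates
$$
\vartheta_\sigma(z)=\sum_{\nu\equiv\sigma\ (2)}
\exp\left(\tfrac{\pi\sqrt{-1}}2\,{}^t\nu Z\nu+2\pi\sqrt{-1}\,{}^t\nu z\right),
\qquad\sigma\in(\Z/2\Z)^g.
$$
Up to a common factor, translation by the $i$-th half period replaces $\vartheta_\sigma$ by
$(-1)^{2\,{}^tm_i''\sigma}\vartheta_{\sigma+2m_i'}$. Let $t_i$ be this signed permutation matrix, rescaled so that
$t_i^2=1$.

\begin{theorem}
Take $S^+=S^-=\C^{2^g}$, and form the operators $Q,D,E$ of remark \ref{formal}\,b) with the matrices
$$
e_i=\begin{pmatrix}0&t_i\\ t_i&0\end{pmatrix}\quad(1\le i\le 2g+1),\qquad
e_{2n}=\begin{pmatrix}0&-\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix}.
$$
\begin{itemize}
\item[a)] The vector $\vartheta(z)=(\vartheta_\sigma(z))_\sigma\in S^+$ satisfies
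$$
Q\,\vartheta(z)^{\otimes2}=0,\qquad D^5\,\vartheta(z)^{\otimes3}=0,\qquad E^3\,\vartheta(z)^{\otimes4}=0,
$$
and these identities generate all the homogeneous relations among the functions $\vartheta_\sigma(z)$.
\item[b)] The solutions in $\P^{2^g-1}$ of $Q\psi^{\otimes2}=0$, $E^2\psi^{\otimes4}=0$ are the point $\vartheta(0)$
and its images under the group generated by the $t_i$.
\end{itemize}
\end{theorem}

\begin{proof}
By proposition \ref{map}, there is a basis of $S^+$ in which $\kappa$ is the map $z\mapsto\vartheta(z)$. Choose the
basis of $S^-$ for which $e_{2n}$ has the stated matrix. Each of the other $e_i$ is odd, has square $1$ and anticommutes
with $e_{2n}$. So its matrix is $\left(\begin{smallmatrix}0&t\\ t&0\end{smallmatrix}\right)$ with $t^2=1$, and
$e_ie_{2n}$ acts on $S^+$ as $\sqrt{-1}\,t$. This operator induces translation by $W_i-W_{2n}$, hence $t=\pm t_i$.
Replacing $e_i$ by $-e_i$ does not change $Q$, $D$ or $E$. The assertions now follow from theorem \ref{main},
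proposition \ref{coh}\,{\it c}) and corollary \ref{low}.
\end{proof}

\section{Kummer varieties}

\subsection{Closed formulas}

For $r=2$ the numbers in theorem \ref{main} can be summed.

\begin{theorem}\label{kummer}
Let $\KK\subset\P^{2^g-1}$ be the Kummer variety of a hyperelliptic curve of genus $g\ge2$ in characteristic zero.
\begin{itemize}
\item[a)] Its homogeneous ideal is generated by the coordinates of $Q\psi^{\otimes2}$, $D^5\psi^{\otimes3}$ and
$E^3\psi^{\otimes4}$.
\item[b)] Its Hilbert function takes the value $\binom{2g+1}g$ at $k=2$, and $2^{g-1}(k^g+1)$ at every other $k\ge1$.
\item[c)] The numbers of minimal generators of degrees $2$, $3$ and $4$ are
\begin{align*}
N_2&=2^{g-1}(2^g+1)-\binom{2g+1}{g},\\
N_3&=2^g\left(\frac1{g+2}\binom{2g+2}{g+1}-\frac{3^g+1}2\right),\\
N_4&=\frac{F_{4g+3}+F_{2g}+3^g}2-\frac{(1+\sqrt2)^{2g+2}+(1-\sqrt2)^{2g+2}}4.
\end{align*}
\end{itemize}
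\end{theorem}

\begin{proof}
Everything except the formula for $N_4$ follows from theorem \ref{main}, corollary \ref{low}, (\ref{even}) and
(\ref{values}). The pairs $(p,q)$ contributing to $N_4$ are $(3,0)$, $(3,1)$ and $(4,0)$. Since $d_0(m)+d_1(m)=1$, and
$d_0(m)=0$ for $m>0$, we get
$$
N_4=\sum_{m=1}^n\binom{2n}{2m}\left(F_{2m-1}-2^{m-1}\right)+\frac{3^g+1}2-F_{2g+1}.
$$
Binet's formula and the binomial theorem give
\begin{align*}
\sum_{m=1}^n\binom{2n}{2m}F_{2m-1}&=\frac{F_{4n-1}+F_{2n+1}}2-1,\\
\sum_{m=1}^n\binom{2n}{2m}2^{m-1}&=\frac{(1+\sqrt2)^{2n}+(1-\sqrt2)^{2n}}4-\frac12.
\end{align*}
It remains to use $F_{2g+3}-2F_{2g+1}=F_{2g}$.
\end{proof}

The description by Dyck paths shows that cubic generators are needed exactly when $g\ge4$, and that quartic generators
are needed in every genus.

\subsection{Curves of small genus}

The first values are:
$$
\begin{array}{c|ccccc}
g & 2 & 3 & 4 & 5 & 6\\ \hline
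\text{quadrics} & 0 & 1 & 10 & 66 & 364\\
\text{cubics} & 0 & 0 & 16 & 320 & 4096\\
\text{quartics} & 1 & 34 & 460 & 4677 & 41524
\end{array}
$$

In genus two $\Sigma=\P^3$. The only Dyck path of length six and height three accounts for Kummer's quartic, which is
the determinant of $\beta$.

In genus three $\Sigma$ is a quadric in $\P^7$. The 34 quartics of \cite{Muller} and \cite{Stoll} appear as $28+5+1$.
There are $\binom86=28$ positions for a path of length six and height three, five paths of length eight and height three,
and one of length eight and height four.

In genus four $\Sigma$ is the spinor tenfold in $\P^{15}$, with $h^0(\OO(3))=672$ and $h^0(\OO(4))=2772$. The
corresponding dimensions for $\KK$ are $656$ and $2056$. So, modulo the ideal of $\Sigma$, there are $16$ cubics and
$716$ quartics through $\KK$. Since $716-460=16\cdot16$, the products of the cubics by the coordinates are linearly
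independent on $\Sigma$.

\end{document}
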